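# Exact Randomization Inference and Sensitivity Analysis after Inexact Matching

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomization tests and sensitivity analyses for matched observational studies, including those for quantiles of individual treatment effects, regard the matched sets as fixed. In practice the sets are computed from the treatment assignments. We show that the sensitivity parameter cannot absorb this dependence: after optimal matching, a randomized experiment with no treatment effect can pass a sensitivity analysis at every level of hidden bias. We then give a randomized matching algorithm under which the usual model for assignments within matched sets holds exactly, in finite samples and for all unknown propensity scores. It gives $k$ controls to every treated unit and runs in quadratic time. For every covariate metric and all propensity scores at most $p<1/(k+1)$, its expected total distance is within a constant factor of that of optimal matching at treatment probability $p$. The threshold $1/(k+1)$ is sharp. As a consequence, simultaneous confidence limits for all effect quantiles have finite-sample coverage with the matching step included. The bias left by inexact matching also becomes a product of two small terms.

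## 1. Introduction

Matching makes an observational study resemble a stratified experiment. The study can then be analyzed by permuting treatments within matched sets and, to allow for hidden bias, by the sensitivity analysis of Rosenbaum (2002). This approach needs no outcome model, and it now reaches well beyond constant effects. Caughey et al. (2023) obtained simultaneous confidence limits for all quantiles of individual treatment effects, and Su and Li (2024) extended them to stratified experiments and matched studies. Chen and Li (2024), Kim et al. (2026) and Du and Li (2026) have since developed more powerful tests.

For matched studies, the guarantees are proved for fixed matched sets, and inexact matching is left to the sensitivity parameter $\Gamma$. But a matching algorithm looks at who was treated. Had a treated unit and its control exchanged treatments, the algorithm would often have formed different sets. The permutations used in the analysis are then not the ones that could have occurred. Pashley et al. (2021) pointed out this difficulty, and Pimentel and Huang (2024) named it $Z$-dependence. Relatedly, Sävje (2022) showed that matching without replacement can be inconsistent, and Guo and Rothenhäusler (2023) showed that randomization tests after inexact matching can be invalid in large samples.

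Two remedies are available. For optimal pair matching on a propensity score, Pimentel and Yu (2024) keep only the permutations that reproduce the observed match. This changes the reference distribution and relies on the score being one-dimensional. Alternatively, one can form blocks from the covariates alone, as in Iacus et al. (2012) or Higgins et al. (2016), and match at random within blocks. This preserves the reference distribution but loses treated units wherever a block is short of controls, which is itself a source of bias (Rosenbaum and Rubin, 1985). To our knowledge, no existing algorithm keeps every treated unit, matches closely, and makes the standard analysis exactly valid.

We construct such an algorithm. It starts from a completely random matching, which is valid but has poor covariate distances. It then dissolves matched sets one at a time and rematches their members locally, stopping before it could run short of controls. The stopping rule never looks at the assignments in the sets that are kept, and this preserves validity exactly (Theorem 2). Our main result, Theorem 3, shows that the cost is a constant factor in expected distance, uniformly over all sample sizes and all metrics, provided controls are in surplus.

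We also show that the problem is real and that the surplus is necessary. After optimal matching, no value of $\Gamma$ protects the analysis (Theorem 1). Without spare controls, every algorithm that makes the standard model exact has the same expected distance as random matching (Theorem 4). Finally, we derive the consequences for inference on quantiles of individual effects (Theorems 5 and 6). All proofs are in the supplementary material.

## 2. Framework and Notation

### 2.1. Potential outcomes, treatment assignments and matchings

There are $N$ units before matching. Unit $i$ has potential outcomes $Y_i(1)$ and $Y_i(0)$, effect $\tau_i=Y_i(1)-Y_i(0)$, treatment indicator $Z_i$ and observed outcome $Y_i=Y_i(Z_i)$. The covariates define a metric $d$ on the units, with zero distances allowed. Unless stated otherwise, the metric and the potential outcomes are fixed.

The $Z_i$ are independent, with unknown propensity scores $\pi_i\in(0,1)$ and odds $o_i=\pi_i/(1-\pi_i)$. These may depend on anything, including hidden covariates and potential outcomes.

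Fix the number $k\ge1$ of controls per treated unit. The *surplus* of a set $A$ of units is
$$
\sigma(A)=|A|-(k+1)\sum_{i\in A}Z_i ,
$$
which is its number of controls minus $k$ times its number of treated units. An assignment is *feasible* if the whole sample has nonnegative surplus.

A *matching* $M$ is a collection of disjoint sets of $k+1$ units. It does not record which units are treated. An assignment $z$ is *compatible* with $M$ if each set in $M$ has exactly one treated unit and all unmatched units are controls. Given a feasible $z$, a *matching algorithm* returns a compatible $M$ with probability $K(M\mid z)$.

The *cost* is the sum of the distances from each treated unit to its $k$ controls. For infeasible assignments nothing is returned and the cost is zero. Optimal matching minimizes the cost (Rosenbaum, 1989). We write $\mathrm{OPT}(p)$ for its expected cost when every $\pi_i$ equals $p$.

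### 2.2. Sensitivity analysis for quantiles of individual effects

The standard analysis assumes that, for compatible $z$,
$$
\Pr(Z=z\mid M)=\prod_{G\in M}\frac{\sum_{i\in G}z_io_i}{\sum_{i\in G}o_i}. \tag{1}
$$
It then bounds the odds ratios within sets. The following condition allows for both hidden bias and inexact matching.

**Condition 1.** For given $\Gamma\ge1$ and $\lambda\ge0$, any two units in the same matched set satisfy $|\log o_i-\log o_j|\le\log\Gamma+\lambda d(i,j)$.

With $\lambda=0$, Condition 1 and (1) form Rosenbaum's sensitivity model.

Let $\phi$ be a nondecreasing, nonconstant score on $\{1,\dots,k+1\}$. Let $t(Z,y)$ be the sum over $G\in M$ of $\phi$ evaluated at the treated unit's rank among $(y_i)_{i\in G}$, with ties broken by a fixed ordering. Put $\Gamma_G=\Gamma\exp\{\lambda\,\mathrm{diam}(G)\}$, and let the $\bar R_G$ be independent ranks with
$$
\Pr(\bar R_G\ge r)=\frac{(k+2-r)\Gamma_G}{r-1+(k+2-r)\Gamma_G},\qquad 1\le r\le k+1. \tag{2}
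$$
Write $\bar F(x)=\Pr\{\sum_G\phi(\bar R_G)\ge x\}$. The confidence set for the effects of the matched units is
$$
\mathcal C=\{\delta:\bar F(t(Z,Y-Z\circ\delta))>\alpha\}, \tag{3}
$$
where $\circ$ is the coordinatewise product and $\alpha\in(0,1)$.

The infimum over $\mathcal C$ of the $j$th smallest coordinate is a lower limit for the $j$th smallest effect. All these limits hold together whenever $\tau\in\mathcal C$. For $\lambda=0$ this is the finite-sample procedure of Su and Li (2024, Supplementary Material), who compute the limits by solving knapsack problems. Their theorems take (1) as a hypothesis. Our concern is whether the matching algorithm makes it true.

## 3. Sensitivity Analysis after Optimal Matching

The following theorem shows that optimal matching can create a bias that is unrelated to differences in propensity scores.

**Theorem 1.** *Let $\pi_i=p<1/(k+1)$ and $\tau_i=0$ for all $i$, so that Condition 1 holds with $\Gamma=1$ and $\lambda=0$. Apply optimal matching with Euclidean distance, followed by (3) with $\phi(r)=r$ and $\lambda=0$. In each case below there is $c>0$ such that, with probability tending to one, every $\delta\in\mathcal C$ has at least $cN$ positive coordinates.*

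*(i) There is one covariate $x_i=3^i$, the outcome is strictly increasing in $x_i$, and $\Gamma$ is any finite number.*

*(ii) We have $k=1$, the covariates $x_i$ are independent standard normal vectors whose dimension grows sufficiently fast with $N$, the outcome is $\|x_i\|^2$, and $1\le\Gamma<(1-2p)/p$.*

In both cases the data come from a randomized experiment in which nobody is affected. The analysis nevertheless reports that a fixed proportion of the units benefit. With $p=0.1$, the false finding in (ii) survives every $\Gamma<8$.

The cause is an asymmetry. In (ii), the treated units are a random sample, whereas their closest controls lie unusually near the center of the covariate distribution. This is the hubness effect of Radovanović et al. (2010).

## 4. Swap-Invariant Matching

### 4.1. The condition for exact validity

**Definition 1.** A matching algorithm is *swap-invariant* if, for every $M$, the probability $K(M\mid z)$ is the same for all $z$ compatible with $M$.

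**Proposition 1.** *A swap-invariant algorithm satisfies (1) for all propensity scores and every $M$ of positive probability. Conversely, an algorithm that satisfies (1) for every such $M$ under one constant propensity score is swap-invariant.*

Proposition 1 is an application of Bayes' rule, and an instance of the conditioning mechanisms of Basse et al. (2019). The difficulty is to satisfy Definition 1 while matching closely. If a treated unit must be matched to a distant control, the same distant match must be equally likely after the two exchange treatments, even though it may then be unnecessary.

### 4.2. A swap-invariant algorithm

A *hierarchy* is a binary tree of sets of units, chosen without reference to $Z$. Its root is the whole sample, its leaves are single units, and the two children of a node partition it. The algorithm works downward from the root. At each node $B$ it holds a *pool* $P\subseteq B$ of available units. The pool at the root is the whole sample.

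**Algorithm 1.** At a leaf, stop. At a node with pool $P$ and children $L$ and $R$, proceed as follows.

1. Let $t$ be the number of treated units in $P$. Draw uniformly an ordered list $G_1,\dots,G_t$ of disjoint subsets of $P$, each with one treated unit and $k$ controls.
2. For $0\le j\le t$, put $P_j=P\setminus(G_{j+1}\cup\dots\cup G_t)$. Let $J$ be the first $j$ for which
$$\min\{\sigma(P_j\cap L),\ \sigma(P_j\cap R)\}<k,$$
or $J=t$ if there is none.
3. Add to $M$ every $G_j$ with $j>J$ that meets both $L$ and $R$. Let $P'$ be $P$ with these sets removed.
4. Continue at $L$ with pool $P'\cap L$ and at $R$ with pool $P'\cap R$.

Step 2 dissolves the sets in order. It continues only while each side could absorb one more treated unit.

For a set $A$ of units, let $u(A)$ be the number of its units that $M$ leaves unmatched.

**Theorem 2.** *For every hierarchy and every feasible assignment, Algorithm 1 returns a compatible matching. The algorithm is swap-invariant. Moreover, if it adds a set to $M$ at a node with children $L$ and $R$, then $\min\{u(L),u(R)\}<k$.*

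Thus a set is formed across two children only if one of them is almost completely used up.

### 4.3. Closeness of the matched sets

We next choose the hierarchy. Take a minimum spanning tree of the units, with edge lengths $\ell_e$, and insert its edges in order of increasing length. Let $s_e$ be the size of the smaller of the two components joined by edge $e$. Let $F_s$ be the spanning forest whose edges are those with $s_e\le s$. Such forests were used by Imielińska et al. (1993).

**Algorithm 2.** Start with each unit as a cluster. For $s=1,2,\dots$, until one cluster remains, do the following in each component of $F_s$.

1. List the clusters of size exactly $s$ in the order in which a depth-first traversal first visits them. Merge them in consecutive pairs.
2. If one of them is left over, merge it with any other current cluster in that component.

The merges form a hierarchy. Algorithms 1 and 2 together take $O(N^2)$ operations, and neither uses the propensity scores or any bound on them.

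**Theorem 3.** *For every $k\ge1$ and $0<p<1/(k+1)$ there is a constant $C$, depending only on $k$ and $p$, with the following property. For every $N\ge2k+2$, every metric, and all propensity scores with $\max_i\pi_i\le p$, Algorithm 1 with the hierarchy of Algorithm 2 satisfies*
$$
E(\mathrm{cost})\le C\cdot\mathrm{OPT}(p)
\qquad\text{and}\qquad
E(\mathrm{cost})\le C\sum_e\ell_e .
$$

The covariates may be discrete, continuous or of arbitrarily high dimension. For example, if they form large groups of identical values, then $\mathrm{OPT}(p)$ decays exponentially in the group sizes, and so does the expected cost of the algorithm.

**Remark 1.** With unequal propensity scores, the benchmark in Theorem 3 is optimal matching at their upper bound. For continuous covariates it can often be replaced by optimal matching at the true scores. If the scores are also bounded away from zero, the latter has expected cost at least a constant times the sum of the nearest-neighbor distances. For covariates drawn independently from a bounded density on $[0,1]^D$, that sum has expectation at least $cN^{1-1/D}$, while $\sum_e\ell_e=O(N^{1-1/D})$.

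**Remark 2.** We have not optimized $C$, but the underlying bound, Lemma A1, is explicit. Take $k=1$, $\pi_i=0.1$, $N$ a power of two, and a hierarchy that halves each node. The expected number of pairs not contained in a node of size eight is then below $0.0006N$, against about $0.1N$ pairs in all.

### 4.4. The necessity of spare controls

The condition $p<1/(k+1)$ cannot be removed by a better algorithm.

**Theorem 4.** *Let all propensity scores equal $p$.*

*(i) Given that exactly $N/(k+1)$ units are treated, every swap-invariant algorithm puts each two units in the same set with probability $k/(N-1)$. Its conditional expected cost therefore equals that of completely random matching, for every metric.*

*(ii) There are $c>0$ and $N_0$, depending only on $k$, such that the following holds. If $N\ge N_0$ is even and $0\le1-(k+1)p\le N^{-1/2}$, there is a metric for which $\mathrm{OPT}(p)>0$ and every swap-invariant algorithm has expected cost at least $c\sqrt N\,\mathrm{OPT}(p)$.*

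When controls are scarce in parts of the covariate space, one can use full matching (Rosenbaum, 1991). It partitions all units into sets, each with one unit from one arm and at least one from the other. Here $M$ also records the number treated in each set, and compatible assignments are those that reproduce these numbers. The cost sums the treated–control distances within sets.

**Proposition 2.** *There is a swap-invariant full matching algorithm, defined whenever both arms are nonempty, whose expected cost is at most $C\sum_e\ell_e$ for every metric and all $\pi_i\in[\eta,1-\eta]$. The constant $C$ depends only on $\eta>0$.*

## 5. Inference for Quantiles of Individual Effects after Matching

### 5.1. Finite-sample sensitivity analysis

We return to matching with $k$ controls. By Proposition 1 and Theorem 2, every procedure justified by (1) remains valid after Algorithm 1. We state this for effect quantiles.

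**Theorem 5.** *Let $M$ be produced by Algorithm 1 with any hierarchy. For every $M$ of positive probability for which Condition 1 holds,*
$$
\Pr(\tau\in\mathcal C\mid M)\ge1-\alpha .
$$
*Hence the lower limits for all quantiles of individual effects among the matched units hold simultaneously with conditional probability at least $1-\alpha$.*

Theorem 5 needs no upper bound on the propensity scores. That bound matters only for the closeness of the match, which determines the price of taking $\lambda>0$. Indeed, the probabilities in (2) are Lipschitz in $\log\Gamma_G$. Allowing for inexact matching therefore raises the mean of the reference distribution by at most a constant times $\lambda$ times the cost.

### 5.2. Large-sample inference that ignores inexactness

Suppose now that there is no hidden bias, and that the analyst takes $\Gamma=1$ and $\lambda=0$ although the match is inexact. After swap-invariant matching, a set contributes bias only if its members differ both in propensity scores and in outcome distributions.

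**Condition 2.** The covariates are fixed points $x_i\in[0,1]^D$, and $d$ is Euclidean distance. The $Y_i(0)$ are random, mutually independent and independent of $Z$, with continuous distribution functions $H_i$. For constants $a,b\in(0,1]$, $\eta>0$, $p<1/(k+1)$ and $C_0$ that do not depend on $N$,
$$
\eta\le\pi_i\le p,\qquad |\pi_i-\pi_j|\le C_0d(i,j)^a,\qquad \sup_y|H_i(y)-H_j(y)|\le C_0d(i,j)^b .
$$

**Theorem 6.** *Sort the units along a Hilbert space-filling curve, form a hierarchy by repeated halving, and apply Algorithm 1. If Condition 2 holds with $a+b>D/2$, then the set (3) with $\Gamma=1$ and $\lambda=0$ satisfies $\Pr(\tau\in\mathcal C)\to1-\alpha$.*

Bounding the bias by the outcome discrepancy alone, as for the conditional bias of matching estimators (Abadie and Imbens, 2006), would require $b>D/2$. For Lipschitz functions that allows one continuous covariate, whereas Theorem 6 allows three. The theorem makes no assumption on how the covariates are distributed. The same threshold $a+b=D/2$ appears in the minimax theory for root-$N$ estimation of average effects (Robins et al., 2009).

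## 6. Conclusion

Rosenbaum's model need not hold after optimal matching, and increasing $\Gamma$ does not repair it. When controls are in surplus, a different algorithm makes the model exact, keeps every treated unit, and loses only a constant factor in expected distance. Existing tests and sensitivity analyses then apply unchanged.

The guarantee concerns a single run of the algorithm with a metric chosen without the assignments. It allows a Mahalanobis distance computed from all units, or a propensity score fitted to a separate sample. It does not cover a score fitted to the same assignments, or rerunning the algorithm until the observed balance looks good. Extending it to such scores and to fine balance constraints remains open, as does finding the best constant in Theorem 3.

---

# Supplementary Material

## A1. Proof of Theorem 1

Let $S$ be the number of treated units. Then $S/N\to p$, and the total surplus is positive with probability tending to one.

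If $\delta$ has $l$ positive coordinates, then $t(Z,Y-Z\circ\delta)\ge t(Z,Y)-kl$. By (2), $E\bar R_G\le k+1-k/(\Gamma+k)$. Hoeffding's inequality therefore shows that every $\delta\in\mathcal C$ satisfies
$$
kl\ge t(Z,Y)-S\Big(k+1-\frac{k}{\Gamma+k}\Big)-O(\sqrt S). \tag{A1}
$$

**(i)** Let $h$ be the unmatched unit of smallest index. No treated unit has a control on the opposite side of $h$, since replacing that control by $h$ would lower the cost. So $\{1,\dots,h-1\}$ is a union of matched sets and has zero surplus. The surplus of $\{1,\dots,n\}$ is a random walk in $n$ with positive drift. Its last zero is finite, so $h=O_P(1)$.

A treated unit $i>h$ has no control $j>i$, because $d(i,j)\ge2\cdot3^i>d(i,h)$. It therefore has the top rank in its set. Hence $t(Z,Y)=S(k+1)-O_P(1)$, and (A1) gives the claim.

**(ii)** Fix $N$ and let the dimension $D$ tend to infinity. By the central limit theorem, the variables $A_i=(\|x_i\|^2-D)/\sqrt D$ and $W_{ij}=x_i^\top x_j/\sqrt D$, for $i<j$, converge jointly to independent centered normals with variances 2 and 1. Also,
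$$
d(i,j)=\sqrt{2D}+\frac{A_i+A_j-2W_{ij}}{2\sqrt2}+o_P(1).
$$
In the limit, optimal matching is the almost surely unique minimizer of $\sum(A_j-2W_{ij})$, summed over pairs of a treated unit $i$ and its control $j$. For $D$ large enough, the joint law of $Z$, the matching and the ordering of the outcomes is within $1/N$ of its limit in total variation. We may thus work in the limiting model.

Put $b=\sqrt{2\log N}$. Since $NE(W_{12}-b)_+\to0$, all matchings simultaneously satisfy $\sum W_{ij}\le Sb+o_P(N)$.

For fixed $\epsilon>0$, we have $N\Pr(W_{12}>b-\epsilon)/\log N\to\infty$. A random bipartite graph with $S$ vertices on each side and independent edges of probability $q$ has a perfect matching with probability tending to one if $Sq/\log S\to\infty$ (Erdős and Rényi, 1964). So the treated units can be matched to the $S$ controls with the smallest $A_j$ using only pairs with $W_{ij}>b-\epsilon$.

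Comparing this matching with the optimal one, and letting $\epsilon\downarrow0$, shows that the optimal matching has $\sum A_j$ within $o_P(N)$ of its smallest possible value. Let $v$ be the $p/(1-p)$ quantile of $A_1$. For each $\epsilon>0$, all but $o_P(N)$ matched controls then have $A_j\le v+\epsilon$. Counting the treated units with $A_i>v+\epsilon$, and again letting $\epsilon\downarrow0$, gives
$$
t(Z,Y)\ge S\Big(1+\frac{1-2p}{1-p}\Big)-o_P(N).
$$
The condition on $\Gamma$ says that $(1-2p)/(1-p)>\Gamma/(1+\Gamma)$, so (A1) gives the claim. ∎

## A2. Proof of Proposition 1

For compatible $z$,
$$
\Pr(Z=z,M)=K(M\mid z)\prod_i(1+o_i)^{-1}\prod_{i:z_i=1}o_i .
$$
If $K(M\mid z)=K(M)$ for all such $z$, summing over them gives
$$
\Pr(M)=K(M)\prod_i(1+o_i)^{-1}\prod_{G\in M}\sum_{i\in G}o_i, \tag{A2}
$$
and the ratio of the two displays is (1). Conversely, under a constant propensity score all compatible assignments have the same prior probability. The uniform law (1) then forces $K(M\mid z)$ to be constant over them. ∎

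## A3. Proof of Theorem 2

*Compatibility.* Suppose $\sigma(P)\ge0$, as holds at the root. Then Step 1 is possible. The set $P_0$ contains only controls, so both of its parts have nonnegative surplus. Passing from $P_j$ to $P_{j+1}$ lowers the surplus of either part by at most $k$. Hence both parts of $P_J$ have nonnegative surplus.

The set $P'$ consists of $P_J$ and of sets $G_j$ that lie within a single child. These sets have zero surplus, so
$$
\sigma(P'\cap L)=\sigma(P_J\cap L)\ge0,
$$
and likewise for $R$. By induction every pool has nonnegative surplus. In particular, no treated unit remains in the pool at a leaf, so every treated unit is matched.

*Unmatched units.* The units in $L\setminus P'$ are already matched. The pool $P'\cap L$ is eventually divided into matched sets and unmatched controls. Therefore $u(L)=\sigma(P'\cap L)=\sigma(P_J\cap L)$, and likewise for $R$. If a set is added at this node, then $J<t$, so one of these two numbers is less than $k$.

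*Swap invariance.* Fix $M$. For an internal node $B$, let $M_B$ consist of the sets of $M$ that lie in $B$ and meet both children. The algorithm returns $M$ exactly when it adds $M_B$ at every $B$. On that event, the pool at $B$ is $B$ minus the sets of $M$ not contained in $B$, and so it is determined by $M$. Thus
$$
K(M\mid z)=\prod_Bq_B(z),
$$
where $q_B(z)$ is the probability that Steps 1–3, run on this pool, add exactly $M_B$. We show that two operations leave $q_B$ unchanged.

First, move the treated units within the sets of $M_B$. A list that produced $M_B$ is still admissible, because each set of $M_B$ is a member of the list. These sets come after position $J$, so they are disjoint from $P_0,\dots,P_J$. The surpluses that determine $J$ are unchanged, and the list again produces $M_B$. The reverse move gives the converse. The total number of admissible lists depends only on $|P|$ and $t$, so $q_B$ is unchanged.

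Second, permute the assignments within $P'\cap L$ and within $P'\cap R$. Such a permutation fixes $P$, $L$, $R$ and $M_B$. Steps 1–3 are equivariant under it, so $q_B$ is again unchanged.

For every $z$ compatible with $M$, the number of treated units in $P'\cap L$ is the number of sets of $M$ inside $L$, and likewise for $R$. Any two compatible assignments, restricted to $P$, are therefore related by these two operations. Hence $K(M\mid z)$ does not depend on $z$. ∎

## A4. Proof of Theorem 3

Constants in this section depend only on $k$ and $p$. Put $\rho=p/(1-p)$, so that $k\rho<1$. Let $T_s\sim\mathrm{Binomial}(s,p)$ and $\sigma_s=s-(k+1)T_s$. For a set $A$ of units, let $m(A)$ be the number of matched sets that meet both $A$ and its complement, with $m(A)=0$ if $Z$ is infeasible. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

We need four lemmas. The first shows that a swap-invariant algorithm rarely uses up a large set.

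**Lemma A1.** *If $\max_i\pi_i\le p$, then every swap-invariant algorithm and every fixed set $A$ of size $s$ satisfy*
$$
E[m(A)\,1\{u(A)<k\}]\le48\,E(k-\sigma_s)_+^2 .
$$
*For $k=1$, the right side may be replaced by $2E(\sigma_s)_-^2$.*

*Proof.* Let $\Pr'$ be the law obtained by raising $\pi_i$ to $p$ for every $i\in A$. Consider raising these odds one at a time in (A2).

If $i$ is matched, the factor involving $o_i$ is $(o_i+r)/(1+o_i)$, where $r\le k\rho<1$ is the sum of the other odds in its set. This factor increases with $o_i$. If $i$ is unmatched, its factor is $1/(1+o_i)$, which shrinks by a ratio of at most $1+\rho$. Consequently, every $M$ with $u(A)<k$ satisfies
$$
\Pr(M)\le(1+\rho)^{k-1}{\Pr}'(M)\le3\,{\Pr}'(M). \tag{A3}
$$

Fix such an $M$ with $m=m(A)\ge1$. For each of the $m$ crossing sets $G$, let $a_G=|G\cap A|$, and let $I_G$ indicate that its treated unit lies in $A$. Then
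$$
\sigma(A)=u(A)-W,\qquad W=\sum_G\{(k+1)I_G-a_G\}, \tag{A4}
$$
so $\{k-\sigma(A)\}_+\ge W_+$.

Under $\Pr'(\cdot\mid M)$, the $I_G$ are independent by (1). Their success probabilities are at least $a_G/(k+1)$, because the units of $A$ have the largest odds. Since $W_+^2$ is increasing in each $I_G$, its mean is smallest when these probabilities equal $a_G/(k+1)$.

In that case the summands of $W$ are centered, are bounded by $k$ in absolute value, and have variances $a_G(k+1-a_G)\ge k$. Thus $V=EW^2\ge km$ and
$$
EW^4\le3V^2+k^2V\le(k+3)V^2 .
$$
Hölder's inequality gives $(E|W|)^2\ge V^3/EW^4\ge V/(k+3)$. Therefore
$$
EW_+^2\ge\frac{(E|W|)^2}{4}\ge\frac{km}{4(k+3)}\ge\frac m{16}.
$$
We have shown that $m(A)\le16\,E'[\{k-\sigma(A)\}_+^2\mid M]$ whenever $u(A)<k$. Under $\Pr'$, the surplus $\sigma(A)$ has the law of $\sigma_s$. Averaging over $M$ and using (A3) proves the first bound.

For $k=1$, the factor $(1+\rho)^{k-1}$ in (A3) is one, and $\sigma(A)=-W$ when $u(A)=0$. In the extremal case $W$ is a sum of $m$ fair signs, so $EW_+^2=m/2$. This proves the second bound. ∎

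Let $-\log\theta>0$ be the Kullback–Leibler divergence of Bernoulli$\{1/(k+1)\}$ from Bernoulli$(p)$, and put
$$
f(s)=\theta^s/\sqrt s .
$$

**Lemma A2.** *For all $s\ge1$, we have $E(k-\sigma_s)_+^2\le Cf(s)$ and $\Pr\{-(k+1)\le\sigma_s<0\}\ge cf(s)$.*

*Proof.* By Stirling's formula, $\Pr(T_s=j)$ lies between two positive multiples of $f(s)$ whenever $0\le j\le s$ and $|j-s/(k+1)|\le1$. The choice $j=\lfloor s/(k+1)\rfloor+1$ proves the second bound.

For the first, let $j_0$ be the smallest integer exceeding $(s-k)/(k+1)$. It also lies in the range above. The quantity $(k-\sigma_s)_+$ vanishes when $T_s<j_0$, and is otherwise at most $(k+1)(T_s-j_0+1)$. For $j_0\le j\le s$,
$$
\frac{\Pr(T_s=j+1)}{\Pr(T_s=j)}=\frac{s-j}{j+1}\,\rho\le k\rho<1 .
$$
Hence $E(k-\sigma_s)_+^2\le(k+1)^2\Pr(T_s=j_0)\sum_{i\ge0}(i+1)^2(k\rho)^i\le Cf(s)$. ∎

We compare both algorithms with the quantity
$$
\Lambda=\sum_e\ell_ef(s_e).
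$$
For an internal node $B$, let $s_B$ be the size of its smaller child.

**Lemma A3.** *Algorithm 2 is well defined, and $\sum_B\mathrm{diam}(B)f(s_B)\le6(1-\theta)^{-2}\Lambda$.*

*Proof.* Let $A$ be a component of $F_s$ other than the whole sample. Let $e$ be the first inserted edge with exactly one endpoint in $A$. When $e$ is inserted, the component of that endpoint lies inside $A$, so $s_e\le|A|$. Since $e\notin F_s$, it follows that $|A|>s$.

We now argue by induction on $s$. Before stage $s$, every cluster has size at least $s$ and lies in one component of $F_s$. By the preceding paragraph, a leftover cluster of size $s$ has another cluster in its component. So the stage can be completed, and afterward every cluster has size greater than $s$. Every node created at this stage has $s_B=s$.

Let $w_s$ be the total length of $F_s$, and let $\Delta_s$ be the sum of the cluster diameters after stage $s$. A merge increases this sum by at most the distance between any two representatives of the merged clusters. In Step 1, take the first visited units as representatives. The pairs are joined by disjoint portions of a traversal that uses each edge twice, so they contribute at most $2w_s$. Step 2 occurs at most once per component and contributes at most $w_s$. Hence $\Delta_s\le3\sum_{r\le s}w_r$.

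Each cluster present after stage $s$ contains at most two nodes created at that stage. Therefore
$$
\sum_B\mathrm{diam}(B)f(s_B)\le6\sum_sf(s)\sum_{r\le s}w_r
=6\sum_e\ell_e\sum_{s\ge s_e}(s-s_e+1)f(s).
$$
The lemma follows from $f(s_e+j)\le\theta^jf(s_e)$. ∎

The last lemma uses the idea of growing components at all distance scales, as in Goemans and Williamson (1995).

**Lemma A4.** *If $N\ge2k+2$, then $\mathrm{OPT}(p)\ge c\Lambda$.*

*Proof.* For $r\ge0$, let $\mathcal A_r$ be the components of the graph that joins units at distance at most $r$. These are also the components formed by the tree edges of length at most $r$.

A component with negative surplus contains a treated unit that is matched to a control at distance greater than $r$. For a feasible assignment, every compatible matching therefore satisfies
$$
\mathrm{cost}\ge\int_0^\infty\#\{A\in\mathcal A_r:\sigma(A)<0\}\,dr .
$$
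Suppose $|A|\le N/2$. Its complement has at least $k+1$ units. The probability $\Pr(\sigma_n\ge k+1)$ is positive for every $n\ge k+1$ and tends to one, so it is bounded below. By independence and Lemma A2, the event that $\sigma(A)<0$ and $Z$ is feasible has probability at least $cf(|A|)$. Thus
$$
\mathrm{OPT}(p)\ge c\int_0^\infty\sum_{A\in\mathcal A_r:\,|A|\le N/2}f(|A|)\,dr. \tag{A5}
$$

Starting from $\mathcal A_r$, insert the remaining tree edges in order. For any $n$, an edge with $s_e\le n$ reduces the number of components of size at most $n$ by at least one, and no edge increases that number. Hence
$$
\#\{e:\ell_e>r,\ s_e\le n\}\le\#\{A\in\mathcal A_r:|A|\le n\}.
$$
Since $f$ is decreasing and every $s_e\le N/2$, the integrand in (A5) is at least $\sum_{e:\ell_e>r}f(s_e)$. The integral of this sum is $\Lambda$. ∎

*Proof of Theorem 3.* Consider a node $B$ with children $L$ and $R$. Each set in $M_B$ crosses the boundaries of both children. By Theorem 2,
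$$
|M_B|\le m(L)\,1\{u(L)<k\}+m(R)\,1\{u(R)<k\}.
$$
Lemmas A1 and A2 then give, for any hierarchy,
$$
E|M_B|\le Cf(s_B). \tag{A6}
$$
Each set in $M_B$ costs at most $k\,\mathrm{diam}(B)$. By Lemma A3, $E(\mathrm{cost})\le C\Lambda$. The first assertion follows from Lemma A4, and the second from $f\le1$. ∎

## A5. Proof of Theorem 4

**(i)** Every unit is matched. Let $q$ be the probability that $i$ and $j$ share a set. By (1), both are treated with probability $(1-q)/(k+1)^2$. The treated units also form a simple random sample of size $N/(k+1)$, so the same probability equals
$$
\frac{1}{(k+1)^2}\Big(1-\frac k{N-1}\Big).
$$
Thus $q=k/(N-1)$. Given $M$, the expected cost is $2/(k+1)$ times the sum of the distances over unordered pairs within sets. Its mean is therefore the same for all swap-invariant algorithms, including completely random matching.

**(ii)** Divide the units into groups $L$ and $R$ of equal size, with distance zero within groups and one between them. On the feasible event, the optimal cost is $\sigma(L)_-+\sigma(R)_-$. Both surpluses have nonnegative mean and variance $O(N)$, so $\mathrm{OPT}(p)=O(\sqrt N)$.

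For a swap-invariant algorithm, apply (A4) to $L$. Given $M$, the variable $W$ is centered, with variance at most $(k+1)^2m(L)/4$. Since $u(L)\ge0$, we have $\sigma(L)_-\le|W|$. The cost is at least $m(L)$, so
$$
E(\mathrm{cost})\ge\frac4{(k+1)^2}\,E\big[\sigma(L)_-^2\,1\{\sigma(L)+\sigma(R)\ge0\}\big].
$$
The variables $\sigma(L)/\sqrt N$ and $\sigma(R)/\sqrt N$ are independent, with means in $[0,1/2]$ and variances tending to $k/2$. By the central limit theorem, the event that $\sigma(L)\le-\sqrt N$ and $\sigma(L)+\sigma(R)\ge0$ has probability bounded below for large $N$, uniformly in the stated range of $p$. Hence $\mathrm{OPT}(p)>0$ and $E(\mathrm{cost})\ge cN$. ∎

## A6. Proof of Proposition 2

Order the units by a depth-first traversal of the minimum spanning tree, and form a hierarchy by repeated halving. At each depth, the diameters of the nodes sum to at most $2\sum_e\ell_e$.

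Start at the root. At a node $B$ containing both arms, draw uniformly a partition of $B$ in which each set has one unit from the smaller arm and the set sizes differ by at most one. If each child contains a whole set of this partition, discard the partition and continue at both children. Each of them then contains both arms. Otherwise keep the partition and stop.

The output $M$ determines where the algorithm stopped: it continued at a visited node exactly when each child contains a set of $M$. At a node where it continued, the probability of doing so depends only on the numbers treated in the two children. At a node where it stopped, the probability of the given partition depends only on the number treated in that node. All these numbers are determined by $M$, so the algorithm is swap-invariant.

Let $|B|=n$. Each child has at least $n/3$ units. By Hoeffding's inequality, except with probability $Ce^{-cn}$, each child has at least $\eta n/6$ units from each arm. On this event, the sets of the partition have size at most $h=2+6/\eta$.

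Generate the partition by filling its sets one at a time. While the first $\lfloor\eta n/(12h)\rfloor$ sets are filled, each child retains at least $\eta n/12$ unused units from each arm. Each of these sets therefore lies in a given child with conditional probability at least $(\eta/12)^h$. So the algorithm stops at $B$ with probability at most $Ce^{-cn}$.

Stopping at $B$ costs at most $n\,\mathrm{diam}(B)$. Summing first over the nodes at each depth and then over depths proves the bound. ∎

## A7. Proof of Theorem 5

Condition on $M$. At $\delta=\tau$, the adjusted outcomes equal the fixed vector $Y(0)$. By (1), the ranks $R_G$ of the treated units are independent.

In a set $G$, each of the $k+2-r$ highest-ranked units has odds at most $\Gamma_G$ times those of each other unit. So $\Pr(R_G\ge r\mid M)$ is at most the probability in (2). Hence $t(Z,Y(0))$ is stochastically no larger than $\sum_G\phi(\bar R_G)$, which gives
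$$
\Pr\{\bar F(t(Z,Y(0)))\le\alpha\mid M\}\le\alpha. \qquad∎
$$

## A8. Proof of Theorem 6

The Hilbert curve is a surjection $h:[0,1]\to[0,1]^D$ with $\|h(v)-h(v')\|^D\le C|v-v'|$. The units are sorted by chosen preimages of their covariates. Nodes at the same depth occupy nonoverlapping intervals of preimages, so $\sum_B\mathrm{diam}(B)^D\le C$ at each depth.

Node sizes halve with each depth, and $f$ decays geometrically. Thus (A6) gives $E\sum_{G\in M}\mathrm{diam}(G)^D\le C$. By Hölder's inequality when $a+b<D$, and by boundedness of the diameters otherwise,
$$
\sum_{G\in M}\mathrm{diam}(G)^{a+b}=O_P\big(1+N^{1-(a+b)/D}\big)=o_P(\sqrt N). \tag{A7}
$$

Condition on $M$, which is independent of $Y(0)$, and fix $G\in M$. Let $p_i$ be the probability that $i\in G$ is the treated unit. By (1) and Condition 2,
$$
p_i=\frac1{k+1}+O\{\mathrm{diam}(G)^a\}.
$$
Let $q_{ir}$ be the probability that $Y_i(0)$ has rank $r$ in $G$. The event that this rank is at least $r$ is monotone in each outcome. Replacing the $H_j$, one at a time, by a common member of the set therefore changes its probability by $O\{\mathrm{diam}(G)^b\}$. Under a common continuous distribution the rank is uniform, so
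$$
q_{ir}=\frac1{k+1}+O\{\mathrm{diam}(G)^b\}.
$$
Because $\sum_ip_i=\sum_iq_{ir}=1$, the rank $R_G$ of the treated unit satisfies
$$
\Pr(R_G=r\mid M)-\frac1{k+1}
=\sum_{i\in G}\Big(p_i-\frac1{k+1}\Big)\Big(q_{ir}-\frac1{k+1}\Big)
=O\{\mathrm{diam}(G)^{a+b}\}.
$$

With $\Gamma=1$ and $\lambda=0$, the reference ranks $\bar R_G$ are uniform. By (A7), the conditional mean and variance of $\sum_G\phi(R_G)$ differ from those of $\sum_G\phi(\bar R_G)$ by $o_P(\sqrt N)$.

With probability tending to one, the assignment is feasible and $|M|\ge\eta N/2$, so both variances have order $N$. Both sums have bounded, conditionally independent terms. By the Berry–Esseen theorem, their conditional distribution functions are uniformly within $o_P(1)$ of the same normal distribution function. Hence $\bar F(t(Z,Y(0)))$ converges in distribution to the uniform law, and $\Pr(\tau\in\mathcal C)\to1-\alpha$. ∎
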